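# Exact long-wavelength damping of anisotropic sound in a degenerate dipolar Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the leading correction to hydrodynamic sound in a uniform single-component dipolar Fermi gas, in both the superfluid and the normal phase. At zero temperature the gas is a superfluid with a ring of gap nodes. We show that the first correction to the linear spectrum is then a complex term of order $q^2$, rather than the real $q^3$ term of the usual hydrodynamic model. We give it in elliptic integrals, at any coupling, in terms of equilibrium quantities. The attenuation has a logarithmic peak at a critical angle. For the weakly coupled normal gas we diagonalize the anisotropic collision operator exactly. This gives its spectral gap, three shear viscosities, two thermal conductivities, and the sound frequency through order $q^3$, with no free parameter. The results are evaluated for $^{161}$Dy atoms.

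## 1. Introduction

Degenerate Fermi gases with dipolar interaction have been produced with Dy and Er atoms [1] and with polar molecules [2]. Adhikari [3] described such a gas by zero-temperature hydrodynamics and obtained a direction-dependent sound velocity. In that model sound is undamped. Its dispersion comes from a gradient term with a phenomenological coefficient.

The velocity is now well understood. Exchange was included in hydrodynamics in [4], and the compressibility is known to second order in the interaction [5]. Collisionless zero sound was studied in [6], and the crossover from it was modelled with a relaxation time in [7]. Less is known about damping. The closest work is that of Wang and Bohn [8], who calculated the anisotropic damping of a *nondegenerate* gas in the first Chapman–Enskog approximation.

A degenerate gas carries hydrodynamic sound if it is superfluid, or if it is normal and collisions are fast enough. To our knowledge the damping has not been obtained for the dipolar gas in either case. We treat both.

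At $T=0$ the dipolar interaction pairs the fermions, and the gap vanishes on the equator of the Fermi surface [9]. Sound in anisotropic superfluids has been studied with BCS kinetic equations [10, 11]. We use instead the description of a nodal line as a family of two-dimensional (2D) Dirac fermions in an effective gauge field, which Nissinen and Volovik applied to orbital textures in polar $^3$He [12]. We find that for sound this field is fixed by equilibrium data, so no expansion in the coupling is needed.

For the normal gas, the low-temperature kinetic equation has a classic exact solution when the scattering is rotationally invariant [13, 14]; see [15] for recent work on the contact gas. We use that solution for the energy variable. The new step is to solve the angular problem for the dipolar amplitude, which is not rotationally invariant.

In section 2.1 we recall the hydrodynamic model. In section 2.2 we derive the zero-temperature spectrum, equations (8) and (10). In section 2.3 we diagonalize the collision operator, and in section 2.4 we derive the spectrum of the normal gas, equation (27). Section 3 gives numerical values and section 4 a summary.

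## 2. Analytical Consideration

### 2.1. Hydrodynamic model

We consider fermions of mass $m$ and density $n=k_F^3/6\pi^2$, polarized along $z$. For a wave vector $\mathbf q$ at angle $\theta$ to $z$, the dipolar interaction is

$$U(\hat{\mathbf q})=g(3\cos^2\theta-1),\qquad g=4\pi\hbar^2a_{dd}/m. \tag{1}$$

Irrotational flow $\mathbf v=\nabla\Phi$ is governed by the Lagrangian density

$$\mathcal L_0=-mn\,\partial_t\Phi-\tfrac12mnv^2-e(n)-\tfrac12n\,(U*n), \tag{2}$$

where $e(n)$ is the ground-state energy density without the direct dipolar term. Linearization gives $\omega=cq$ and $\mathbf v=c\,\hat{\mathbf q}\,\delta n/n$, with

$$mc^2(\theta)=n\,[e''(n)+U(\hat{\mathbf q})]. \tag{3}$$

Exchange and correlation enter $e(n)$ only at second order in $k_Fa_{dd}$ [5]. To first order, (3) is therefore the result of [3]:

$$c^2=\frac{v_F^2}{3}(1+F),\qquad F=\frac2\pi k_Fa_{dd}(3\cos^2\theta-1).$$

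We assume $c^2>0$ in all directions.

### 2.2. Sound propagation in the superfluid at zero temperature

We assume that the ground state is the uniform, axially symmetric polar state found at weak coupling in [9], which respects inversion and time reversal up to a phase. Its only gapless excitations are the phonon and quasiparticles near a ring $k_z=0$, $k_\perp=k_0(n)$, with energy

$$E_{\mathbf k}=\hbar\sqrt{v_\perp^2(k_\perp-k_0)^2+v_z^2k_z^2}. \tag{4}$$

We make no assumption on the strength of the coupling. The quantities $k_0$, $v_\perp$, $v_z$ and $\beta\equiv d\ln k_0/d\ln n$ have their exact values. We work at $k_BT\ll\hbar\omega\ll\Delta$, where $\Delta$ is the gap scale, and set $\hbar=1$ in intermediate steps.

**Coupling to sound.** We take $n$ to be the total density, conjugate to $\Phi$, as in Landau's theory [16]. The long-range direct interaction then involves only $n$ and is included exactly in (2).

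To lowest order in gradients, a sound wave is a local compression and a local boost. A compression gives the ground state at another density, and by Galilean invariance a boost adds $\mathbf k\cdot\mathbf v$ to the energy. The local spectrum is thus exactly $E_{\mathbf k}(n)+\mathbf k\cdot\mathbf v$.

Label a point on the ring by its azimuth $\phi$, measured from the plane of $\mathbf q$ and $z$. Put $u=\sin\theta\cos\phi$, $p_1=v_\perp(k_\perp-k_0)$ and $p_2=v_zk_z$. The quasiparticle Hamiltonian is $\frac12\sum_{\mathbf k}\Psi^\dagger h\Psi$, where the factor $\frac12$ removes the Nambu doubling and

$$h=(p_1-A_1)\tau_3+p_2\tau_1+A_0,\qquad A_0=k_0u\,v,\qquad A_1=v_\perp k_0\beta\,\frac{\delta n}{n}. \tag{5}$$

Here $\tau_i$ are Pauli matrices and $v=\hat{\mathbf q}\cdot\mathbf v$. Each $\phi$ therefore carries a massless 2D Dirac fermion in a gauge field of wave vector $\mathbf Q=q(v_\perp u,\ v_z\cos\theta)$.

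**Response of the nodes.** For one two-component Dirac fermion of unit velocity at $T=0$, the nonanalytic part of the quadratic effective Lagrangian is [17]

$$\frac{\mathcal E^2-\mathcal B^2}{32\sqrt{Q^2-(\omega+i0)^2}}, \tag{6}$$

where $\mathcal E$ and $\mathcal B$ are the electric and magnetic amplitudes. In (5),

$$\mathcal E^2-\mathcal B^2=(Q_1A_0-\omega A_1)^2+Q_2^2(A_0^2-A_1^2).$$

The momentum sum is $\frac12\int d^3k/(2\pi)^3=(k_0/2v_\perp v_z)\,\langle\int d^2p/(2\pi)^2\rangle_\phi$, where $\langle\cdot\rangle_\phi$ is the average over the ring. On the unperturbed wave, with $\omega=cq$ and $v=c\,\delta n/n$, the nodes add to (2) the term

$$\mathcal L_1=\frac{k_0^3\,q}{64\,v_\perp v_z}\Big(\frac{\delta n}{n}\Big)^2\,I(\theta), \tag{7}$$

$$I(\theta)=\left\langle\frac{v_\perp^2c^2(u^2-\beta)^2+v_z^2\cos^2\theta\,(c^2u^2-v_\perp^2\beta^2)}{\sqrt{v_\perp^2u^2+v_z^2\cos^2\theta-(c+i0)^2}}\right\rangle_\phi .$$

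**Other contributions.** The term (7) is of order $q$ relative to (2). Every other term is smaller by at least one more power of $q$, up to logarithms:

- States far from the ring give terms analytic in $\omega$ and $\mathbf q$. Those without gradients of $\delta n$ and $\mathbf v$ are already in (2). Those with one gradient are total derivatives or violate inversion or time reversal.
- Gradient corrections to the vertices in (5), and curvature corrections to (4), each cost a power of $q$.
- The Dirac field has scaling dimension 1, so interactions among nodal quasiparticles have dimension 4 in $2+1$ dimensions. Apart from renormalizing the parameters in (4), they cost a power of $q$. The dipolar tail does not change this, since $U$ is bounded and homogeneous of degree zero.
- Phonon loops are of relative order $q^4$.

**Spectrum.** For a plane wave the quadratic part of (2) is

$$\frac{m\omega}{q}\,v\,\delta n-\frac{mn}{2}v^2-\frac{mc^2}{2n}\delta n^2 .$$

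It is stationary with respect to the amplitudes on the unperturbed wave. The frequency shift therefore obeys $(m/q)\,v\,\delta n\,\delta\omega+\mathcal L_1=0$. Restoring $\hbar$,

$$\boxed{\ \omega=c(\theta)\,q-\frac{\hbar k_0^3\,I(\theta)}{64\,mn\,c\,v_\perp v_z}\,q^2+o(q^2).\ } \tag{8}$$

The average can be done in closed form. We take $c>v_z|\cos\theta|$, which holds when $\Delta\ll E_F$, and define

$$C^2=c^2-v_z^2\cos^2\theta,\qquad b=\beta v_\perp^2,\qquad \sigma=\frac{v_\perp^2\sin^2\theta}{C^2},\qquad Y=1-\sigma\cos^2\phi .$$

The denominator in $I$ is $-iC\sqrt{Y+i0}$. The numerator is

$$\frac{C^2}{v_\perp^2}\Big[(c^2-b)^2-c^2(c^2+C^2-2b)\,Y+c^2C^2Y^2\Big].$$

The averages $J_p=\langle(Y+i0)^p\rangle_\phi$ are complete elliptic integrals $K$, $E$ of parameter $\sigma-i0$:

$$J_{-1/2}=\frac{2K}{\pi},\qquad J_{1/2}=\frac{2E}{\pi},\qquad J_{3/2}=\frac{2}{3\pi}\big[2(2-\sigma)E-(1-\sigma)K\big]. \tag{9}$$

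Hence

$$\omega=cq-i\,\frac{\hbar k_0^3\,C\,q^2}{64\,mn\,c\,v_\perp^3v_z}\Big[(c^2-b)^2J_{-1/2}-c^2(c^2+C^2-2b)J_{1/2}+c^2C^2J_{3/2}\Big]+o(q^2). \tag{10}$$

For $\sigma<1$ the phonon can create quasiparticle pairs all around the ring, and the $q^2$ term is pure damping. For $\sigma>1$ part of the ring is closed to this process, and the term also shifts the frequency.

By (3), $c^2=c_\parallel^2\cos^2\theta+c_\perp^2\sin^2\theta$. If $v_\perp>c_\perp$, the two regimes meet at the angle

$$\tan^2\theta_c=\frac{c_\parallel^2-v_z^2}{v_\perp^2-c_\perp^2}. \tag{11}$$

Near this angle the attenuation coefficient contains the peak $(c^2-b)^2\ln(16/|1-\sigma|)$. The expansion in $q$ is not uniform there, and (8) and (10) are asserted at fixed $\theta\ne\theta_c$.

**Weak coupling.** At leading order $k_0=k_F$, $v_\perp=v_F$, $\beta=1/3$ and $c=c_0\equiv v_F/\sqrt3$. Also $v_z=\Delta'/\hbar k_F\ll v_F$, where $\Delta'$ is the slope of the gap with respect to $\hat k_z$ at the equator. Then $b=c^2=C^2$, and only the last term of (10) survives:

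$$\omega=c_0q\left[1-i\,\frac{\pi^2}{32}\,\frac{\hbar c_0q}{\Delta'}\,J_{3/2}(3\sin^2\theta)\right]. \tag{12}$$

At next order $k_0=k_F(1-k_Fa_{dd}/3\pi)$ and $v_\perp=v_F(1+k_Fa_{dd}/6\pi)$ [5], so that $b$ remains $v_F^2/3$. At $\theta_c\simeq35.3^\circ$ this gives $c^2-b=2v_F^2k_Fa_{dd}/3\pi\neq0$. The logarithmic peak is thus produced by the dipolar mean field.

Equation (12) can be checked independently in BCS theory without the mean field. There the phase mode obeys the Fermi-surface average [10]

$$\Big\langle \zeta^2\frac{2t}{\sinh2t}\Big\rangle=0,\qquad \zeta^2=(v_F\hat{\mathbf k}\cdot\mathbf q)^2-\omega^2,\qquad \sinh t=\frac{\zeta}{2|\Delta(\hat{\mathbf k})|}.$$

The factor $2t/\sinh2t$ differs from 1 only near the equator, and

$$\int\frac{d\hat k_z}{2}\Big(\frac{2t}{\sinh2t}-1\Big)=\frac{\zeta}{2\Delta'}\int_0^\infty\Big(\frac{t}{\sinh^3t}-\frac{\cosh t}{\sinh^2t}\Big)dt=-\frac{\pi^2\zeta}{16\Delta'}.$$

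Thus $c_0^2q^2-\omega^2=\pi^2\langle\zeta^3\rangle_\phi/16\Delta'$. With $\zeta=-ic_0q\sqrt Y$, this reproduces (12).

### 2.3. Collisions in the normal gas

We now take $T_c\ll T\ll T_F$ and $k_Fa_{dd}\ll1$. Write the distribution as $f+f(1-f)\psi(x,\hat{\mathbf k})$, where $f=1/(e^x+1)$ and $x=(\epsilon-\mu)/k_BT$. We use the scalar product with weight $f(1-f)\,dx\,d\Omega/4\pi$.

With the direct mean field and Born collisions, the low-temperature kinetic equation [13] is

$$\big[-i\omega+iqv_FX(1+F\Pi)+L\big]\psi=0. \tag{13}$$

Here $X=\hat{\mathbf q}\cdot\hat{\mathbf k}$, the operator $\Pi$ projects on constants, and

$$(L\psi)_1=\frac{m^3(k_BT)^2}{64\pi^5\hbar^7}\int\prod_{i=2}^4dx_i\,d\Omega_i\ \delta(x_1+x_2-x_3-x_4)\,\delta^3(\hat{\mathbf k}_1+\hat{\mathbf k}_2-\hat{\mathbf k}_3-\hat{\mathbf k}_4)$$
$$\times|\mathcal M|^2\,\frac{f_2(1-f_3)(1-f_4)}{1-f_1}\,(\psi_1+\psi_2-\psi_3-\psi_4). \tag{14}$$

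The amplitude is $\mathcal M=U(\mathbf k_1-\mathbf k_3)-U(\mathbf k_1-\mathbf k_4)$, and the prefactor includes $\frac12$ for identical final particles. Exchange self-energies and higher Born terms change the transport coefficients only at relative order $k_Fa_{dd}$. We make no further approximation to (13).

**Collisions as reflections.** Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be unit vectors along $\hat{\mathbf k}_1-\hat{\mathbf k}_3$, $\hat{\mathbf k}_1-\hat{\mathbf k}_4$ and $\hat{\mathbf k}_1+\hat{\mathbf k}_2$. They are mutually orthogonal. If $\mathsf R_i$ is the reflection that reverses $\mathbf e_i$, then

$$\hat{\mathbf k}_3=\mathsf R_1\hat{\mathbf k}_1,\qquad \hat{\mathbf k}_4=\mathsf R_2\hat{\mathbf k}_1,\qquad \hat{\mathbf k}_2=-\mathsf R_3\hat{\mathbf k}_1 .$$

Fix $\hat{\mathbf k}_1$ and put $P=|\hat{\mathbf k}_1+\hat{\mathbf k}_2|=2\,\hat{\mathbf k}_1\cdot\mathbf e_3$. Integrating the delta function over $\Omega_3$ and $\Omega_4$ leaves $d\chi/P$, where $\chi$ is the azimuth of $\hat{\mathbf k}_3$ about $\mathbf e_3$, measured from $\hat{\mathbf k}_1$. Since $\mathbf e_3$ bisects $\hat{\mathbf k}_1$ and $\hat{\mathbf k}_2$, we have $d\Omega_2=2P\,d\Omega_{\mathbf e_3}$ over a hemisphere.

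The factors $P$ cancel. The axis $\mathbf e_2$ has azimuth $\chi/2$, which is uniform modulo $\pi$. Hence

$$\int d\Omega_2\,d\Omega_3\,d\Omega_4\ \delta^3(\cdots)\,(\cdot)=8\pi^2\,\langle\,\cdot\,\rangle_{\mathbf e}, \tag{15}$$

where the average is over uniformly oriented orthogonal axes, *independently of* $\hat{\mathbf k}_1$.

The dipolar amplitude depends only on these axes. With $z_i=\mathbf e_i\cdot\hat{\mathbf z}$ we have $\mathcal M=3g(z_1^2-z_2^2)$, so that

$$|\mathcal M|^2=\tfrac{12}{5}g^2W,\qquad W=\tfrac{15}{4}(z_1^2-z_2^2)^2,\qquad\langle W\rangle_{\mathbf e}=1 .$$

The energy integral of the $\psi_1$ term in (14) is $(\pi^2+x^2)/2$. The quasiparticle relaxation rate is therefore the same in every direction. It equals $\gamma_0(1+x^2/\pi^2)$, with

$$\gamma_0=\frac{12\pi}{5}\,\frac{m\,a_{dd}^2\,(k_BT)^2}{\hbar^3}. \tag{16}$$

**Angular eigenvalues.** The other terms in (14) contain the operators $\langle W\mathsf R_i\rangle_{\mathbf e}$. Reflections preserve the angular momentum $\ell$, and $W$ is axially symmetric. These operators are therefore diagonal in the spherical harmonics $Y_{\ell M}$. Their eigenvalues $r_i$ are even in $M$, and $r_2=r_1$. We take $M\ge0$.

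Averaging $W$ about the axis $\mathbf e_1$ or $\mathbf e_3$, with $t=z_1^2$ or $t=z_3^2$ respectively, gives

$$W_1(t)=\tfrac{15}{32}(3-14t+19t^2),\qquad W_3(t)=\tfrac{15}{8}(1-t)^2 .$$

A reflection is an inversion times a rotation by $\pi$. If its normal has polar angle $\vartheta$, its diagonal element is $(-1)^{\ell+M}d^\ell_{MM}(2\vartheta)=t^MP^{(2M,0)}_{\ell-M}(1-2t)$, where $t=\cos^2\vartheta$ and $P$ is a Jacobi polynomial. Thus

$$r_i=\int_0^1\frac{dt}{2\sqrt t}\,W_i(t)\,t^MP^{(2M,0)}_{\ell-M}(1-2t). \tag{17}$$

The Rodrigues formula and integration by parts give $\int_0^1t^\rho P_N^{(a,0)}(1-2t)\,dt=(a-\rho)_N/(\rho+1)_{N+1}$. The terms $1$, $t$ and $t^2$ of $W_i$ then contribute $1$, $\alpha$ and $\alpha\alpha'$, each divided by $2\ell+1$, where

$$\alpha=\frac{4M^2-1}{(2\ell-1)(2\ell+3)},\qquad \alpha'=\frac{4M^2-9}{(2\ell-3)(2\ell+5)}. \tag{18}$$

Take $\psi=\cosh(x/2)\varphi(x)Y_{\ell M}$, with $\varphi$ even ($+$) or odd ($-$). Using

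$$\int dx\ \mathrm{sech}\frac x2\ \mathrm{sech}\frac{x+a}{2}=\frac{2a}{\sinh(a/2)},$$

and changing $x_2\to-x_2$ in the $\psi_2$ term, we find that $L$ acts as

$$\varphi\ \mapsto\ \frac{\gamma_0}{\pi^2}\Big[(\pi^2+x^2)\varphi(x)-\lambda^\pm_{\ell M}\int\frac{(x-x')\,\varphi(x')\,dx'}{\sinh[(x-x')/2]}\Big].$$

Here $\lambda^\pm_{\ell M}=2r_1\mp(-1)^\ell r_3$, that is,

$$\lambda^\pm_{\ell M}=\frac{15}{16(2\ell+1)}\times\begin{cases}1-10\alpha+17\alpha\alpha', & \pm(-1)^\ell=1,\\ 5-18\alpha+21\alpha\alpha', & \pm(-1)^\ell=-1.\end{cases} \tag{19}$$

This gives $\lambda^+_{00}=\lambda^+_{1M}=1$ and $\lambda^-_{00}=3$, as conservation of number, momentum and energy requires. The next values, listed for $M=0,1,\dots$, are

$$\lambda^+_{2M}=\tfrac37,\,-\tfrac13,\,\tfrac{13}{21};\qquad \lambda^+_{3M}=\tfrac{57}{77},\,\tfrac{37}{77},\,\tfrac5{77},\,\tfrac{45}{77};\qquad \lambda^-_{1M}=-\tfrac37,\,\tfrac57;\qquad \lambda^-_{2M}=\tfrac97,\,\tfrac17,\,\tfrac57. \tag{20}$$

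**Spectrum of $L$.** As in the isotropic problem [14], a Fourier transform with kernel $e^{ixy/\pi}$ turns each block into $\gamma_0H_\lambda$, where

$$H_\lambda=-\partial_y^2+1-2\lambda\,\mathrm{sech}^2y \tag{21}$$

acts on even or odd functions. This Pöschl–Teller operator has the continuum $[1,\infty)$. For $2\lambda=s(s+1)$ with $s>0$, it also has the levels $1-(s-j)^2$, $0\le j<s$, of parity $(-1)^j$. With (19), this is the complete spectrum of $L$.

To locate the gap, consider $\ell\ge3$. For $M\neq0$ we have $0<\alpha<1$ and $\alpha'<1$, so the two polynomials in (19) are below $1+7\alpha$ and $5+3\alpha$. For $M=0$ both are below 6. Hence $\lambda^\pm_{\ell M}<15/(4\ell+2)$. For $\ell=4$, the bound $\alpha\le9/11$ gives $\lambda^+_{4M}<0.71$.

Outside the conserved channels, the largest $\lambda^+$ is therefore $57/77$ and the largest $\lambda^-$ is $9/7$. The latter gives an odd level above $0.96$. So $L$ has five zero modes, and the rest of its spectrum begins at

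$$\gamma_g=\Big(\frac12\sqrt{\frac{533}{77}}-\frac{151}{154}\Big)\gamma_0=0.335\,\gamma_0 . \tag{22}$$

The slowest relaxing mode is the axial octupole $\ell=3$, $M=0$, not a shear mode.

**Inverse of $L$.** After normalization, $\psi=1$ and $\psi\propto x$ correspond to $\phi_+=\mathrm{sech}\,y/\sqrt2$ and $\phi_-=\sqrt{3/2}\ \mathrm{sech}\,y\tanh y$. With $\xi=\tanh y$, the functions $P^1_j=\sqrt{1-\xi^2}\,P_j'(\xi)$ satisfy

$$H_\lambda P^1_j=[j(j+1)-2\lambda]\,\mathrm{sech}^2y\ P^1_j,\qquad \int (P^1_j)^2\,d\xi=\frac{2j(j+1)}{2j+1}.$$

Their overlap $\int dy\,\phi_\pm P^1_j$ is $\sqrt2$ for $\phi_+$ and odd $j$, and $\sqrt6$ for $\phi_-$ and even $j$. Expanding $H_\lambda^{-1}\phi_\pm$ in this complete set gives the known sums [14] for $S^\pm=\langle\phi_\pm,H_\lambda^{-1}\phi_\pm\rangle$:

$$S^+(\lambda)=\sum_{j\ \rm odd}a_j,\qquad S^-(\lambda)=3\sum_{j\ge2\ \rm even}a_j,\qquad a_j=\frac{2j+1}{j(j+1)[j(j+1)-2\lambda]}. \tag{23}$$

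Inserting $P_j'=(2j-1)P_{j-1}+(2j-5)P_{j-3}+\cdots$ into the same expansion gives

$$\tilde S(\lambda)\equiv\|H_\lambda^{-1}\phi_+\|^2=\sum_{j\ \rm odd}(2j-1)\,(a_j+a_{j+2}+\cdots)^2 .$$

### 2.4. Sound propagation in the normal gas

Equation (13) preserves parity in $x$, and sound lies in the even sector. Write $\psi=\psi_0+\sqrt3\,\mathbf w\cdot\hat{\mathbf k}+\psi_\perp$, where $\psi_\perp$ is orthogonal to the zero modes, and let $\mathcal Q$ project on such functions.

The component of $\mathbf w$ normal to the plane of $\mathbf q$ and $z$ decouples by symmetry. The other two lie along $\mathbf e_L=(\sin\theta,0,\cos\theta)$ and $\mathbf e_T=(\cos\theta,0,-\sin\theta)$. Eliminating $\psi_0$ and $\psi_\perp$ gives, exactly,

$$\omega w_a=\frac{c^2q^2}{\omega}\,\delta_{aL}w_L-iq^2\sum_b\nu_{ab}w_b,\qquad \nu_{ab}=v_F^2\big\langle g_a,(D+iV)^{-1}g_b\big\rangle. \tag{24}$$

Here $D=L-i\omega$, $V=qv_F\mathcal QX\mathcal Q$ and $g_a=\sqrt3\,\hat{\mathbf k}\cdot\mathsf E_a\hat{\mathbf k}$, with $\mathsf E_a$ the traceless symmetric part of $\hat{\mathbf q}\otimes\mathbf e_a$.

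Since $V$ is Hermitian, the inverse exists for all $q$ when $\mathrm{Im}\,\omega>-\gamma_g$. Its norm is at most $1/(\gamma_g+\mathrm{Im}\,\omega)$. Iterate the resolvent identity twice. The term linear in $V$ vanishes, because $V$ changes the parity of $\ell$. Therefore

$$\Big|\nu_{ab}-v_F^2\langle g_a,D^{-1}g_b\rangle\Big|\le\frac{\|g_a\|\,\|g_b\|\,v_F^4\,q^2}{(\gamma_g+\mathrm{Im}\,\omega)^3}. \tag{25}$$

The $g_a$ are $\ell=2$ harmonics, and the angular average of $(\hat{\mathbf k}\cdot\mathsf E\hat{\mathbf k})^2$ is $\frac2{15}\mathrm{tr}\,\mathsf E^2$. Resolving $\mathsf E_a$ into its $M=0,1,2$ parts gives, at $\omega=q=0$,

$$\begin{aligned}\nu_{LL}&=\tfrac13(3\cos^2\theta-1)^2\,\nu_0+\sin^22\theta\ \nu_1+\sin^4\theta\ \nu_2,\\ \nu_{LT}&=\sin\theta\cos\theta\,\big[(1-3\cos^2\theta)\,\nu_0+2\cos2\theta\ \nu_1+\sin^2\theta\ \nu_2\big],\end{aligned} \tag{26}$$

where $\nu_M=v_F^2S^+(\lambda^+_{2M})/5\gamma_0$. The first frequency correction to $\nu_{LL}$ is $i\omega\tilde\nu_{LL}$. It is given by (26) with $\nu_M$ replaced by $v_F^2\tilde S(\lambda^+_{2M})/5\gamma_0^2$.

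The solvability condition for (24) is

$$\omega^2-c^2q^2+i\omega q^2\nu_{LL}+\frac{\omega q^4\nu_{LT}^2}{\omega+iq^2\nu_{TT}}=0 .$$

After division by $q^2$, it has the simple root $\omega/q=c$ at $q=0$, which continues analytically in $q$. Expanding with the help of (25), we obtain

$$\boxed{\ \omega=cq-\frac i2\nu_{LL}\,q^2+\Big(\frac{c\,\tilde\nu_{LL}}{2}-\frac{\nu_{LL}^2}{8c}-\frac{\nu_{LT}^2}{2c}\Big)q^3+O(q^4),\ } \tag{27}$$

with the static coefficients (26). The small parameter is $qv_F/\gamma_g$.

The three shear viscosities are $\eta_M=mn\nu_M$. The same elimination in the odd sector gives the heat diffusivities $v_F^2S^-(\lambda^-_{1M})/3\gamma_0$, along $z$ for $M=0$ and across $z$ for $M=1$. With the specific heat $\pi^2nk_BT/2T_F$, the viscosities and thermal conductivities are

$$\eta_M=\frac{S^+(\lambda^+_{2M})}{3\pi}\,\frac{\hbar n}{(k_Fa_{dd})^2}\Big(\frac{T_F}{T}\Big)^2,\qquad \kappa_M=\frac{5\pi S^-(\lambda^-_{1M})}{18}\,\frac{\hbar nk_B}{m(k_Fa_{dd})^2}\,\frac{T_F}{T}. \tag{28}$$

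Keeping only the first term of each sum in (23) is the one-moment approximation. It gives $\eta_0:\eta_1:\eta_2=14:6:21$ and $\kappa_0:\kappa_1=2:3$. These are precisely the ratios in equations (A15) and (A16) of [8], which were obtained for the classical gas by another method. This agreement is a check on (19).

## 3. Numerical Results

All numbers below are values of the formulas above. No simulation is involved.

### 3.1. Angular dependence of the damping

For the superfluid, write $J_{3/2}=J'-iJ''$ in (12). Then $J'$ gives the damping and $-J''$ the frequency shift. For $\sigma>1$,

$$J'=\frac{3}{8\sqrt\sigma}\,{}_2F_1\big(\tfrac12,\tfrac12;3;\sigma^{-1}\big),\qquad J''=\frac{3(\sigma-1)^2}{8\sqrt\sigma}\,{}_2F_1\big(\tfrac12,\tfrac12;3;1-\sigma^{-1}\big).$$

For the gap $\Delta_0\sin(\pi\hat k_z/2)$ of [9], $\Delta'=\pi\Delta_0/2$. The amplitude damping rate along the dipoles is then $\pi\hbar\omega^2/16\Delta_0$.

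For the normal gas, the sums of section 2.3 give, for $M=0,1,2$,

$$S^+=1.389,\ 0.632,\ 2.048;\qquad \tilde S=1.97,\ 0.43,\ 4.23;\qquad S^-=0.477,\ 0.669 .$$

The one-moment approximation underestimates the viscosities by 4–11% and the conductivities by 18–24%. The amplitude damping rate is

$$-\mathrm{Im}\,\omega=\frac{2v_F^2q^2}{15\gamma_0}\,S_L(\theta),\qquad S_L=1.883-3.259\cos^2\theta+2.765\cos^4\theta .$$

| $\theta$ | 0° | 30° | 45° | 60° | 90° |
|---|---|---|---|---|---|
| $J'$ (superfluid damping) | 1 | 0.528 | 0.328 | 0.261 | 0.223 |
| $J''$ (superfluid shift) | 0 | 0 | 0.079 | 0.412 | 0.927 |
| $S_L$ (normal damping) | 1.389 | 0.994 | 0.945 | 1.241 | 1.883 |

The superfluid damps sound most strongly along the dipoles, by a factor 4.5 over the transverse direction. The normal gas damps it most strongly across the dipoles, and least at $39.9^\circ$, by a factor 2.04. Both anisotropies persist as $k_Fa_{dd}\to0$, whereas that of the velocity vanishes.

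In the same limit, the $q^3$ term of (27) raises the phase velocity by the fraction $0.21(qv_F/\gamma_0)^2$ along $z$ and $0.39(qv_F/\gamma_0)^2$ across $z$.

### 3.2. Application to $^{161}$Dy atoms

We take the parameters of [3], $a_{dd}=130$ Bohr radii and $n=10^{15}\ \mathrm{cm^{-3}}$. Then $k_Fa_{dd}=0.27$ and $v_F=15.4$ mm/s. The transition temperature $T_c=1.44\,T_F\exp(-\pi^3/12k_Fa_{dd})$ [9] is about $10^{-4}T_F$, so this gas is normal in practice. Section 2.2 applies mainly to polar molecules, for which $k_Fa_{dd}$ can be of order one and validity beyond weak coupling matters.

At $T=0.1T_F$ we find $\gamma_0\approx8\times10^2\ \mathrm{s^{-1}}$ and a mean free path $v_F/\gamma_0\approx19\ \mu$m. A pulse of width $2\ \mu$m, as simulated in [3], would therefore be collisionless in the normal gas.

The rate (16) does not depend on density, so it is uniform over the degenerate part of a trapped cloud. For $N$ atoms in a trap of mean frequency $\bar\omega$, we have $k_BT_F=(6N)^{1/3}\hbar\bar\omega$. With $L_d=3a_{dd}$ and $a_{\rm ho}=\sqrt{\hbar/m\bar\omega}$,

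$$\frac{\gamma_0}{\bar\omega}=\frac{4\pi\,6^{2/3}}{15}\Big(\frac{T}{T_F}\Big)^2\Big(\frac{N^{1/3}L_d}{a_{\rm ho}}\Big)^2 .$$

In the hydrodynamic criterion of [3], the temperature factor was taken to be of order one. For $\tau_R=1/\gamma_0$ it is $2.77\,(T/T_F)^2$. For $N=5000$ and $a_{\rm ho}=0.25\ \mu$m, this gives $\gamma_0/\bar\omega\approx0.055$ at $T=0.1T_F$.

## 4. Summary

We have extended the undamped sound spectrum of [3] to a complex one in both phases of the degenerate dipolar Fermi gas.

At zero temperature the leading correction is the $q^2$ term (10). It holds at any coupling and is fixed by the equation of state and the nodal spectrum. The derivation is a low-energy effective theory that takes the polar ground state as given. It agrees with BCS theory at weak coupling.

In the normal gas the dipolar collision operator has the exact spectrum (19)–(22). This gives the transport coefficients (28) and the sound frequency (27) without a moment or relaxation-time approximation. These are the leading terms for small $k_Fa_{dd}$ and $T/T_F$.

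We have not treated the crossover region $qv_F\sim\gamma_0$, the thermal damping in the superfluid, or the rounding of the peak at $\theta_c$.
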